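\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,natbib}
\usepackage[total={6.4in,8.6in}]{geometry}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\title{\bf The Bias of Convex Least Squares and Divide and Conquer at the Minimax Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Least squares under a convexity constraint estimates a regression function $f$ at the rate $n^{-2/5}$. In this article, we determine its pointwise bias for an equally spaced design and i.i.d.\ subexponential errors, which need not be symmetric. At a point where $f''>0$ and $f$ has H\"older smoothness $s\in(2,4]$, the bias is $O(n^{-s/5})$, and this order is sharp. For $s>3$ we assume that the error law has a density component bounded below on some interval. With four continuous derivatives, the leading term of the bias is a universal constant times $\sigma^{8/5}n^{-4/5}\{(f'')^{-3/5}\}''$. It follows that the simple average of convex fits on $S$ subgroups of $N$ observations is asymptotically normal as $S\to\infty$. When the leading term is nonzero, the limit is correctly centered if and only if $S=o(N^{4/9})$. With a suitable $S$, the average attains the minimax rate $N^{-s/(2s+1)}$, with no logarithmic loss and no smoothing.
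\end{abstract}

\section{Introduction}

Convex regression, which goes back to \cite{Hil54}, is a basic example of nonparametric estimation without a tuning parameter. Its first order theory is well developed. At a point where the second derivative is positive, the least squares estimator converges at the rate $n^{-2/5}$ \citep{Mam91}, and its limit law is described by the invelope of integrated Brownian motion \citep{GJWa,GJWb}. Later work treats degenerate points \citep{GS17}, global risk bounds \citep{GS15,Cha16,Bel18} and pivotal confidence intervals \citep{DHS23}. These results control the size of the whole error. To our knowledge, no bound of smaller order than $n^{-2/5}$ is available for the pointwise bias.

The bias decides whether an estimator can be improved by the divide and conquer method, which splits the data into groups and averages the groupwise fits. When the rate is slower than $n^{-1/2}$, splitting lowers the variance, and the gain continues until the bias of a single group takes over. \cite{BDS19} developed this principle for estimators whose limit law has mean zero and applied it to isotonic regression, and \cite{SLS18} treated cube root M-estimators. For isotonic regression, bias bounds were given by \cite{Dur02} and \cite{BDS19}, and \cite{DSBR20} found the order $n^{-s/3}$, $1\le s\le2$, up to logarithmic factors. A recent preprint \citep{RB26} gives lower bounds for the squared bias of multivariate convex least squares. The preprint compares the gain of the fit at two regression functions, a quantity that also appears below.

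In this paper, we settle the bias problem for univariate convex regression on an equally spaced design. For a function of smoothness $s\in(2,4]$, the worst bias has exact order $n^{-s/5}$. For a function with four continuous derivatives, we find the leading term explicitly. Its order $n^{-4/5}$ is the square of the order of the error. These results give the exact range of the number of groups for which the averaged estimator supports normal inference. They also show that averaging improves the rate from $N^{-2/5}$ to as much as $N^{-4/9}$.

The main obstacle is a lack of symmetry. Reversing both the order and the sign of the data preserves monotonicity. The isotonic fit of a linear signal in Gaussian noise is therefore exactly unbiased at the center of a window, and the min--max formula allows one to reduce other cases to this one. The same reversal turns convexity into concavity. In addition, the convex fit does not split into independent problems at its knots. Finally, the error of a strong Gaussian approximation corresponds to at least $n^{-4/5}\log n$ on the scale of the fit, which exceeds the term we want to identify.

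Our analysis works with the Lagrange multiplier of the convexity constraint, whose mean has the bias as its second difference. The mean of an optimizer lies between two difference quotients of the expected optimal value under a linear perturbation. This inequality was used by \cite{Pim14} for the location of a maximum, and by \cite{SLS18}, together with a Gaussian approximation of the expected supremum, for the bias of M-estimators. We apply it to the multiplier, for which a change in the curvature of $f$ acts as a linear perturbation. Subadditivity evaluates the expected optimal value, and a crude Gaussian approximation is enough for this purpose. In this way we obtain local averages of the bias.

A second step passes from local averages to a single point. We show that the influence of distant data on the fit decays geometrically in the number of intervening knots. Moving the point of estimation then amounts to a small local change of the signal, which can be absorbed into the density of the errors. It follows that the bias is, up to a very small remainder, a smooth function of the location.

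Section \ref{sec:method} describes the estimators and states the main theorems. Section \ref{sec:app} applies them to confidence intervals, minimax estimation and the invelope. Section \ref{sec:loc} gives moment and localization bounds, and Section \ref{sec:bias} analyzes the bias. Section \ref{sec:disc} discusses the limits of the results. The remaining proofs are in the Appendix.

\section{Method}\label{sec:method}

Suppose that a convex function $f$ is observed with noise at the points $1/N,2/N,\dots,1$, where $N=nS$. We form $S$ groups by taking every $S$th observation. Each group then follows the model
\begin{equation}\label{model}
Y_i=f(x_i)+\eps_i,\qquad x_i=\frac{i-a}{n},\qquad i=1,\dots,n,
\end{equation}
with an offset $a\in[0,1)$. Let $\hat f_n$ minimize $\sum_i\{Y_i-g(x_i)\}^2$ over all convex functions $g$, with linear interpolation between design points. Write $\hat f^{(j)}$ for this estimator in the $j$th group. The aggregated estimator is
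\[
\bar f=\frac1S\sum_{j=1}^S\hat f^{(j)}.
\]
Fix a point $x_0$ and a neighborhood $\mathcal N=[x_0-\delta,x_0+\delta]\subset(0,1)$. We use the following conditions.

\medskip
\noindent (A1.) The errors are i.i.d.\ with mean zero and variance $\sigma^2>0$, and $\E\exp(t_0|\eps_1|)<\infty$ for some $t_0>0$.

\noindent (A2.) The function $f$ is bounded and convex on $[0,1]$, and $f''$ is continuous and positive on $\mathcal N$.

\noindent (A3.) The law of $\eps_1$ dominates a positive multiple of Lebesgue measure on some open interval.
\medskip

Fix $M\ge2$. For $2<s\le4$, let $\mathcal F_s$ be the class of convex functions with $|f|\le M$ on $[0,1]$ that satisfy the following on $\mathcal N$: $f''\ge1/M$, the derivatives up to order $\lceil s\rceil-1$ are bounded by $M$, and the last of them is H\"older continuous with exponent $s-\lceil s\rceil+1$ and constant $M$.

Our formulas involve one universal constant. Let $\mathcal U_T$ be the set of functions $U$ on $\R$ that vanish outside $(0,T)$ and for which $U(t)+t^2/2$ is convex. Such functions satisfy $|U'|\le T$ and $|U|\le T^2$. For a standard Brownian motion $\mathbb B$, put
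\begin{equation}\label{kappa}
\Gamma(T)=\E\sup_{U\in\mathcal U_T}\left(-\int_0^TU'\mathbb B\,dt-\frac12\int_0^TU^2dt\right),\qquad
\kappa=\sup_{T>0}\frac{\Gamma(T)}T.
\end{equation}
Lemma \ref{lem:J} shows that $0<\kappa<\infty$. Define
\begin{equation}\label{vb}
v=\frac65\kappa\sigma^{8/5}(f'')^{2/5},\qquad
b=\frac25\kappa\sigma^{8/5}\{(f'')^{-3/5}\}''
=v\left\{\frac{8(f''')^2}{25(f'')^3}-\frac{f^{(4)}}{5(f'')^2}\right\}.
\end{equation}

\begin{thm}\label{thm:bias}
Under Conditions (A1) and (A2), the following hold as $n\to\infty$, uniformly in the offset $a$.
\begin{itemize}
\item[(i)] The variables $n^{2/5}\{\hat f_n(x_0)-f(x_0)\}$ are bounded in $L^p$ for every $p<\infty$. Their mean tends to $0$ and their variance tends to $v(x_0)$.
\item[(ii)] Let $2<s\le4$, and assume (A3) if $s>3$. Uniformly over $f\in\mathcal F_s$,
\[
\E\hat f_n(x_0)-f(x_0)=O(n^{-s/5}),\qquad \Var\hat f_n(x_0)=O(n^{-4/5}).
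\]
\item[(iii)] If (A3) holds and $f$ has four continuous derivatives on $\mathcal N$, then
\[
\E\hat f_n(x_0)-f(x_0)=b(x_0)\,n^{-4/5}+o(n^{-4/5}).
\]
\end{itemize}
\end{thm}

\begin{thm}\label{thm:clt}
Assume (A1) and (A2), and let $n,S\to\infty$. Then
\[
\sqrt S\,n^{2/5}\{\bar f(x_0)-\E\bar f(x_0)\}\stackrel d\to N(0,v(x_0)),
\]
and the sample variance $\hat v$ of $\hat f^{(1)}(x_0),\dots,\hat f^{(S)}(x_0)$ satisfies $n^{4/5}\hat v\to v(x_0)$ in probability. If the conditions of Theorem \ref{thm:bias}(iii) hold and $\sqrt S\,n^{-2/5}\to\tau\in[0,\infty)$, then
\[
\sqrt S\,n^{2/5}\{\bar f(x_0)-f(x_0)\}\stackrel d\to N(\tau b(x_0),v(x_0)).
\]
\end{thm}

\begin{remark}
The two functions in \eqref{vb} are linked by $b=(v/f'')''/3$. The leading bias depends on the error law only through its variance. In particular, skewness does not contribute at the order $n^{-4/5}$.
\end{remark}

\begin{remark}
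Condition (A3) holds whenever the errors have a density that is continuous and positive at one point. Outside $\mathcal N$, we assume only that $f$ is bounded and convex.
\end{remark}

We close this section with an outline of the proof of Theorem \ref{thm:bias}. Section \ref{sec:loc} shows that replacing $f$ near $x_0$ by its Taylor polynomial changes the error at $x_0$ by $O(n^{-s/5})$ in every $L^p$. For a locally polynomial $f$, Section \ref{sec:weak} evaluates averages of the bias over windows of width $n^{-1/600}$. Section \ref{sec:smooth} shows that the bias is smooth on such a window, so a kernel of high order recovers its value at $x_0$. The kernel is used only in the proof.

\section{Applications}\label{sec:app}

\subsection{Confidence intervals}
Let $z_{\alpha/2}$ be the upper $\alpha/2$ normal quantile, with $0<\alpha<1$. The interval
\begin{equation}\label{ci}
\bar f(x_0)\pm z_{\alpha/2}\sqrt{\hat v/S}
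\end{equation}
requires no estimate of $f''$, $\sigma$ or $\kappa$.

\begin{coro}
Let $n,S\to\infty$. Under the conditions of Theorem \ref{thm:bias}(ii), the coverage of \eqref{ci} at each $f\in\mathcal F_s$ tends to $1-\alpha$ if $S=o(n^{(2s-4)/5})$. Under the conditions of Theorem \ref{thm:bias}(iii) with $b(x_0)\ne0$, the coverage tends to $1-\alpha$ if and only if $S=o(N^{4/9})$.
\end{coro}

Indeed, by Theorem \ref{thm:clt}, the coverage tends to $1-\alpha$ exactly when $\sqrt S\,n^{2/5}\{\E\bar f(x_0)-f(x_0)\}\to0$. Now apply Theorem \ref{thm:bias}, noting that $S=o(n^{4/5})$ is equivalent to $S=o(N^{4/9})$. An example with $b>0$ everywhere is $f(x)=\exp(x)$.

\subsection{Minimax estimation}
\begin{coro}
Under the conditions of Theorem \ref{thm:bias}(ii), if $S\asymp N^{(2s-4)/(2s+1)}$, then
\[
\sup_{f\in\mathcal F_s}\E\{\bar f(x_0)-f(x_0)\}^2=O(N^{-2s/(2s+1)}).
\]
For Gaussian errors this is the minimax order, and
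$\sup_{a}\sup_{f\in\mathcal F_s}|\E\hat f_n(x_0)-f(x_0)|\asymp n^{-s/5}$.
\end{coro}

To see this, write $b_n$ for the last supremum. By Theorem \ref{thm:bias}(ii), the maximal risk of $\bar f$ is at most $b_n^2+Cn^{-4/5}/S$ with $b_n=O(n^{-s/5})$, which gives the first claim. Next, take a smooth compactly supported $\phi$ with $\phi(0)=1$, and $h=N^{-1/(2s+1)}$. For small $c$, the functions $x^2/2$ and $x^2/2+ch^s\phi\{(x-x_0)/h\}$ belong to $\mathcal F_s$. Under Gaussian errors, the corresponding laws of the $N$ observations have bounded Kullback--Leibler divergence. The two-point bound \citep[Theorem 2.2]{Tsy09} then shows that every estimator has maximal risk at least $c'N^{-2s/(2s+1)}$. Applying this to $\bar f$ with $S=\lceil An^{(2s-4)/5}\rceil$ gives
\[
b_n^2\ge\{c''A^{-2s/(2s+1)}-C/A\}\,n^{-2s/5},
\]
and the factor in braces is positive for a large constant $A$.

The choice of $S$ uses the value of $s$. With too many groups the bias dominates, in line with the super-efficiency phenomenon of \cite{BDS19}.

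\subsection{The invelope}
Let $\mathbb H$ be the invelope of $\int_0^t\mathbb B+t^4$ for two-sided $\mathbb B$ \citep{GJWa}. For Gaussian errors, $a=0$ and a function satisfying (A2) with $f'(x_0)<0$, Theorem 6.3 of \cite{GJWb} states that
\[
n^{2/5}\left\{\frac{24}{\sigma^4f''(x_0)}\right\}^{1/5}\{\hat f_n(x_0)-f(x_0)\}\stackrel d\to\mathbb H''(0).
\]
Theorem \ref{thm:bias}(i) therefore gives $\E\,\mathbb H''(0)=0$ and $\Var\,\mathbb H''(0)=\frac65\,24^{2/5}\kappa$. Thus the constant in the bias is determined by the variance of the classical limit law.

\section{Moment and localization bounds}\label{sec:loc}

We work with sequences indexed by intervals $I$ of integers in $\{1,\dots,n\}$, whose elements we call sites. Let $I^\circ$ be $I$ without its two end points. Write $\nabla u_j=u_{j+1}-u_j$, $\Delta u_j=u_{j+1}-2u_j+u_{j-1}$ and $z(B)=\sum_{j\in B}z_j$, and let $\|\cdot\|$ be the Euclidean norm. If $\Lambda$ vanishes off $I^\circ$, then $\ip{\Delta\Lambda}u=\ip\Lambda{\Delta u}$ for all $u\in\R^I$. For a sequence $q\ge0$ and $z\in\R^I$, define
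\[
Q_I(u)=\sum_{j\in I}\left(z_ju_j-\tfrac12u_j^2\right),\qquad
V_I(q,z)=\max\{Q_I(u):\Delta u+q\ge0\mbox{ on }I^\circ\},
\]
and let $e^I(q,z)$ be the maximizer. We omit $I$ when it is clear, and in particular when $I=\{1,\dots,n\}$. If $q$ is the second difference of $(f(x_j))_j$, then $e_i(q,\eps)=\hat f_n(x_i)-f(x_i)$.

The vector $e=e^I(q,z)$ is the projection of $z$ onto a polyhedron containing $0$, so $\|e\|\le\|z\|$. It is characterized by feasibility and the existence of a multiplier $D$ with
\begin{equation}\label{kkt}
e-z=\Delta D\mbox{ on }I,\qquad D\ge0,\qquad D=0\mbox{ off }I^\circ,\qquad D_j(q_j+\Delta e_j)=0\mbox{ on }I^\circ.
\end{equation}
A \emph{knot} is an end point of $I$ or a site with $q_j+\Delta e_j>0$, so $D$ vanishes at the knots. A \emph{gap} is the closed interval between two consecutive knots. Translating the polyhedron shows that
\begin{equation}\label{shift}
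e(q+\Delta g,z)=e(q,z+g)-g.
\end{equation}

Put
\[
\ell=n^{4/5},\qquad L=\log^2n,\qquad w=\lceil L^3\ell\rceil,
\]
so that $n^{-2}=\ell^{-5/2}$. We call $q$ \emph{balanced} if $c_0\le n^2q_j\le C_0$ for all $j$, where $c_0,C_0$ are fixed positive numbers. Constants may depend on these numbers and on the error law, and $n$ is always large. We write $A\lesssim A'$, or $A=\tilde O(A')$, if $|A|\le C(\log n)^CA'$. A quantity is \emph{negligible} if it is $O(n^{-k})$ for every $k$.

We call $z$ \emph{regular} if $|z(B)|\le2L\sqrt{|B|}$ for every interval $B$. Let $\Omega$ be the event that $2\eps$ is regular. By Bernstein's inequality and a union bound, $\Pr(\Omega^c)$ is negligible. Since $\|e\|\le\|z\|$ and $0\le V_I\le\|z\|^2/2$, events of negligible probability make a negligible contribution to all moments of $e_i$ and $V_I$. We use this without further mention.

To avoid logarithmic factors, we measure the noise around a site $i$ by
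\[
Z_i=1+\sup\left\{\ell^{1/2}|z(B)|/d:\ d\ge\ell,\ B\mbox{ an interval in }I\cap[i-d,i+d]\right\}.
\]
For regular $z$ we have $Z_i\le CL$. For $z=\eps$, the Doob and Marcinkiewicz--Zygmund inequalities bound the $L^p$ norm of the supremum over $2^k\ell\le d<2^{k+1}\ell$ by $C_p2^{-k/2}$. Hence every moment of $Z_i$ is bounded uniformly in $n$ and $i$.

\begin{thm}\label{thm:loc}
Let $R_i=C_1\ell Z_i$, where $C_1$ is a sufficiently large constant.
\begin{itemize}
\item[(i)] If $q\ge c_0n^{-2}$ and $d\ge R_i$, every gap that meets $[i-d,i+d]$ has length at most $\sqrt{R_id}/10$.
\item[(ii)] If $q,q'\ge c_0n^{-2}$ and $\Delta g=q'-q$ on $I^\circ$, then
\[
|e_i(q',z)-e_i(q,z)|\le4\sum_{r\ge1}2^{-r}\max\{|g_j|:j\in I,\ |j-i|\le(r+1)^2R_i\}.
\]
\item[(iii)] If $q$ is balanced and $i$ is at distance at least $4R_i$ from the ends of $I$, then $|e_i(q,z)|\le C\ell^{-1/2}Z_i^2$.
\end{itemize}
\end{thm}

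\begin{remark}
Parts (i) and (iii) are nonasymptotic versions of arguments of \cite{Mam91} and \cite{GJWb}. Part (ii) is a localized sup-norm Lipschitz property. A global property of this kind was proved for convex spline estimators by \cite{WS13}. Our proof uses the diagonal dominance of the Gram matrix of hat functions, as in \cite{Cie63}.
\end{remark}

\begin{coro}\label{cor:loc}
Let $q$ be balanced and let $W=[i-w,i+w]\subset I$. Then $\E|e^I_i(q,\eps)|^p\le C_p\ell^{-p/2}$ for every $p\ge1$. For regular $z$,
\[
|e^I_i(q,z)|\lesssim\ell^{-1/2},\qquad|\nabla e^I_i(q,z)|\lesssim\ell^{-3/2},
\]
and $e^I_i(q,z)-e^W_i(q,z)$ is negligible.
\end{coro}

\section{Analysis of the bias}\label{sec:bias}

\subsection{Expected supremum under a perturbed curvature}\label{sec:weak}
Let $D$ be the multiplier at $(q,z)$. If $u$ is feasible for $q'$, then \eqref{kkt} gives
\[
Q(u)\le Q(u)+\ip D{\Delta u+q'}=\ip eu-\tfrac12\|u\|^2+\ip{q'}D\le\tfrac12\|e\|^2+\ip{q'}D,
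\]
with equality for $q'=q$ and $u=e$. Take $z=\eps$ and put $J(q)=\E V(q,\eps)$. We obtain
\begin{equation}\label{perturb}
J(q)=\tfrac12\E\|e\|^2+\ip q{\E D},\qquad J(q+t\psi)-J(q)\le t\ip\psi{\E D}
\end{equation}
whenever $q+t\psi\ge0$. The next lemma evaluates $J$.

\begin{lemma}\label{lem:J}
We have $0<\kappa<\infty$. Under (A1), if $q$ is balanced and $|\nabla q|\le Cn^{-3}$, then
\[
J(q)=\kappa\sigma^{8/5}\sum_{j=1}^nq_j^{2/5}+O(n^{1/5-1/60}).
\]
\end{lemma}

Let $q$ be as in the lemma, and suppose that $|\psi|\le Cn^{-2}$ and $|\nabla\psi|\le Cn^{-3}$. For small $|t|$ the lemma also applies to $q+t\psi$. Hence \eqref{perturb} and a Taylor expansion give
\[
t\ip\psi{\E D}\ge\tfrac25t\kappa\sigma^{8/5}\ip\psi{q^{-3/5}}-Cn^{1/5}(t^2+n^{-1/60}).
\]
Taking $t=\pm n^{-1/120}$, we conclude that
\begin{equation}\label{weak}
\ip\psi{\E D}=\tfrac25\kappa\sigma^{8/5}\ip\psi{q^{-3/5}}+O(n^{1/5-1/120}).
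\end{equation}
Since $\E e=\Delta\E D$, this determines smooth averages of the bias.

\subsection{Smoothness of the bias}\label{sec:smooth}
We call $f$ \emph{locally polynomial} if it is defined on $\R$, its second derivative is Lipschitz and lies between $c_0$ and $C_0$, and it equals a polynomial of degree at most four on a fixed neighborhood of $x_0$. The corresponding $q$ satisfies the conditions of Lemma \ref{lem:J}. In the rest of this section, $e=e(q,\eps)$, the site $i$ satisfies $|x_i-x_0|\le1/n$, and $\rho=n^{-1/600}$. The constants depend on $f$ only through $c_0$, $C_0$, the Lipschitz constant and the neighborhood.

\begin{lemma}\label{lem:smooth}
Assume (A1) and let $f$ be locally polynomial. Suppose that (A3) holds or that $f$ is quadratic. Then there is a smooth function $\beta$ on $[-\rho,\rho]$, depending on $n$ and $i$, such that $\sup|\beta^{(m)}|\lesssim1$ for each fixed $m\ge0$ and
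\[
|\E e_{i+k}-\beta(k/n)|\lesssim n^{-14/15}\qquad\mbox{for all }|k|\le\rho n.
\]
\end{lemma}

\begin{remark}
The fit is only piecewise linear in the data, so the derivatives in Lemma \ref{lem:smooth} have to fall on the error density. We split off a smooth component of the error law, a standard device used for example by \cite{BC16}. We then move the perturbation of the signal onto the sites where this component occurs.
\end{remark}

\subsection{Bias and variance for locally polynomial functions}
Assume the conditions of Lemma \ref{lem:smooth}. Choose a smooth function $\mathcal K$ supported in $(-1,1)$ with $\int\mathcal K=1$ and $\int t^r\mathcal K(t)dt=0$ for $1\le r<600$. Put $K_j=(\rho n)^{-1}\mathcal K\{(j-i)/(\rho n)\}$. The Riemann sums for these integrals have error $O\{(\rho n)^{-1}\}$, and $\rho^{600}=1/n$. A Taylor expansion of $\beta$ therefore gives
\[
\E e_i=\ip K{\E e}+\tilde O(n^{-14/15})=\ip{\Delta K}{\E D}+\tilde O(n^{-14/15}).
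\]
We have $|\Delta K|\le C(\rho n)^{-3}$ and $|\nabla\Delta K|\le C(\rho n)^{-4}$. Thus \eqref{weak} applies to $\psi=\rho^4n\Delta K$ and yields
\[
\ip{\Delta K}{\E D}=\tfrac25\kappa\sigma^{8/5}\ip K{\Delta(q^{-3/5})}+O(\rho^{-4}n^{-4/5-1/120}).
\]
Near $x_0$ we have $n^2q_j=f''(x_j)+f^{(4)}(x_0)/(12n^2)$. On the support of $K$, it follows that
\[
\Delta(q^{-3/5})_j=n^{-4/5}\left[\{(f'')^{-3/5}\}''(x_0)+O(\rho)\right].
\]
Since $\rho^{-4}n^{-1/120}=\rho$, these displays prove
\begin{equation}\label{polybias}
\E e_i=b(x_0)\,n^{-4/5}+O(n^{-4/5-1/600}).
\end{equation}
The first identity in \eqref{perturb} gives the variance.

\begin{lemma}\label{lem:var}
Under (A1), if $f$ is quadratic with $f''>0$, then $n^{4/5}\E e_i^2\to v(x_0)$.
\end{lemma}

Theorem \ref{thm:bias} follows from \eqref{polybias}, Lemma \ref{lem:var} and the localization bounds, as shown in Appendix \ref{app:main}.

\section{Discussion}\label{sec:disc}
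We have found the order and the leading term of the pointwise bias of convex least squares, and from them the number of groups that the divide and conquer method can support. The exponent $1/600$ in \eqref{polybias} has not been optimized. For discrete errors, our results give the bound $O(n^{-s/5})$ only for $s\le3$, and we do not know whether (A3) is needed beyond that. The proof of Lemma \ref{lem:smooth} uses the translation invariance of the design and of the errors, so random designs and heteroscedastic errors are not covered. The corresponding question for the log-concave maximum likelihood estimator, and a data-driven choice of $S$, are also left open.

\appendix
\section{Proofs for major results}
We need three deterministic lemmas, which are proved in Appendix \ref{app:lemmas}.

\begin{lemma}\label{lem:gap}
For any $q\ge0$, every gap $[j_0,j_1]$ satisfies
\[
\sum_{j_0<j<j_1}q_j\min(j-j_0,j_1-j)^2\le C\max\{|z(B)|:B\mbox{ an interval in }[j_0,j_1]\}.
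\]
\end{lemma}

\begin{lemma}\label{lem:decay}
Let $q,q'\ge0$ and $\Delta g=q'-q$ on $I^\circ$. For $t\in[0,1]$, let $G_0(t)$ be a gap of $e(q+t\Delta g,z)$ that contains $i$. Obtain $G_{r+1}(t)$ from $G_r(t)$ by adding the adjacent gap on each side where there is one. Then
\[
|e_i(q',z)-e_i(q,z)|\le4\sup_{0\le t\le1}\sum_{r\ge1}2^{-r}\max_{G_r(t)}|g|.
\]
\end{lemma}

\begin{lemma}\label{lem:block}
If $q$ is balanced and $z$ is regular, then $V_I(q,z)\lesssim1+|I|/\ell$.
\end{lemma}

\subsection{Proof for Theorem \ref{thm:loc}}
Write $R=R_i$. A gap of length $m\ge2$ that meets $[i-d,i+d]$ lies within distance $d+m$ of $i$. For large $C_1$, Lemma \ref{lem:gap} gives
\[
m^3\le CZ_i\ell^2(d+m)\le R^2(d+m)/2000.
\]
Since $d\ge R$, this excludes $m>d$. Hence $m\le(R^2d)^{1/3}/10\le\sqrt{Rd}/10$. The bound also holds for $m=1$, because $R\ge10$. This proves (i).

Part (i) applies to $q+t\Delta g$ for every $t\in[0,1]$. By induction, $G_r(t)$ lies within distance $(r+1)^2R$ of $i$. Part (ii) now follows from Lemma \ref{lem:decay}.

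For (iii), gaps meeting $[i-4R,i+4R]$ have length at most $R/5$. Each subinterval of length $R$ therefore contains knots $j_0<j_1$ with $j_1-j_0\ge3R/5$. By \eqref{kkt},
\[
\sum_{j_0<j<j_1}(e_j-z_j)=-D_{j_0+1}-D_{j_1-1}\le0,\qquad
\sum_{j_0\le j\le j_1}(e_j-z_j)=D_{j_0-1}+D_{j_1+1}\ge0.
\]
The averages of $z$ over these two ranges are at most $8Z_i\ell^{-1/2}$ in absolute value. The sequence $u_j=e_j+C_0n^{-2}(j-i)^2/2$ is convex. Put
\[
\mu=8Z_i\ell^{-1/2}+8C_0n^{-2}R^2\le C\ell^{-1/2}Z_i^2.
\]
Each subinterval of length $R$ then contains a site where $u\le\mu$ and a site where $u\ge-\mu$. Sites of the first kind on both sides of $i$ give $u_i\le\mu$. Next take $j'\in[i,i+R]$ with $u_{j'}\ge-\mu$ and $j\in[i+2R,i+3R]$ with $u_j\le\mu$. Then $j'=\alpha i+(1-\alpha)j$ with $\alpha\ge1/2$, and convexity gives $u_i\ge-3\mu$. Since $u_i=e_i$, part (iii) follows.

\subsection{Proof for Corollary \ref{cor:loc}}
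For regular $z$, every $R_j$ is at most $CL\ell$. Thus Theorem \ref{thm:loc}(iii) applies at all $j$ with $|j-i|\le\ell$. Together with the moment bounds for $Z_i$, this gives both bounds on $e_i$. The convex sequence $u$ in the preceding proof is then $\tilde O(\ell^{-1/2})$ for $|j-i|\le\ell$. Hence $\nabla u_i$, and with it $\nabla e_i$, is $\tilde O(\ell^{-3/2})$.

For the last claim, let $q'=q$ on $W^\circ$ and $q'=q+4\|z\|$ elsewhere. The vector equal to $e^W(q,z)$ on $W$ and to $z$ off $W$ maximizes $Q_I$ under the constraints at the sites of $W^\circ$. Its entries are bounded by $\|z\|$, so it satisfies the other constraints for $q'$ as well. Therefore $e^I_i(q',z)=e^W_i(q,z)$. The solution of $\Delta g=q'-q$ that vanishes on $W$ satisfies $|g|\le4n^2\|z\|\le n^3$. In Theorem \ref{thm:loc}(ii), only terms with $(r+1)^2R_i>w$ remain, and these have $r\ge cL$. The difference is thus at most $Cn^32^{-cL}$, which is negligible.

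\subsection{Proof for Lemma \ref{lem:J}}
Since $V_I(q,\sigma z)=\sigma^2V_I(q/\sigma,z)$, we may take $\sigma=1$. For constant $q$, let $V^0_I(q,z)$ be the maximum of $Q_I(u)$ over sequences $u$ on $\mathbb Z$ that vanish off $I^\circ$ and satisfy $\Delta u+q\ge0$ everywhere. Clearly $V_I^0\le V_I$. Suppose that $I$ is partitioned into intervals $I_k$, and that a general $q$ lies between constants $q_k^-$ and $q_k^+$ on $I_k$. Then
\begin{equation}\label{sandwich}
\sum_kV^0_{I_k}(q_k^-,z)\le V_I(q,z)\le\sum_kV_{I_k}(q_k^+,z).
\end{equation}
The upper bound follows by relaxing constraints. The lower bound follows by adding the maximizers, whose second differences have disjoint supports.

\medskip\noindent\textit{Analysis of the boundary condition: }
Let $q$ be constant and balanced, let $z$ be regular, and let $|I|=T\ell$ with $T\ge1$. We claim that
\begin{equation}\label{clamp}
V_I-V_I^0\lesssim\sqrt T.
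\end{equation}
Put $d=\sqrt T\ell$. If $d<2w$, then $T\lesssim1$ and Lemma \ref{lem:block} suffices. Otherwise, choose $\chi:\mathbb Z\to[0,1]$ that vanishes off $I$ and within distance $d$ of its ends, equals one at sites of $I$ at distance at least $2d$ from the ends, and satisfies $|\nabla\chi|\le C/d$ and $|\Delta\chi|\le C/d^2$. With $e=e^I(q,z)$,
\[
\Delta(\chi e)_j=\chi_j\Delta e_j+\nabla\chi_j\nabla e_j+\nabla\chi_{j-1}\nabla e_{j-1}+e_j\Delta\chi_j.
\]
By Corollary \ref{cor:loc}, $\Delta(\chi e)\ge-(1+\zeta)q$ for some $0\le\zeta\lesssim T^{-1/2}$. Hence $\chi e/(1+\zeta)$ is feasible for $V_I^0$. Concavity of $Q_I$, the identity $Q_I(0)=0$ and Lemma \ref{lem:block} give
\[
Q_I(\chi e)\le(1+\zeta)V_I^0\le V_I^0+\tilde O(\sqrt T).
\]
The sequences $e$ and $\chi e$ differ only on two end blocks $B$ of length $O(d)$. On each, $Q_B(e)\le V_B\lesssim\sqrt T$. Also $|\chi e|\lesssim\ell^{-1/2}$ and $|\nabla(\chi e)|\lesssim\ell^{-3/2}$. Summation by parts on pieces of length at most $\ell$ then gives $|Q_B(\chi e)|\lesssim\sqrt T$. This proves \eqref{clamp}.

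\medskip\noindent\textit{Analysis of the Gaussian approximation: }
For constant $q>0$, put $\lambda=q^{-2/5}$, $I=\{1,\dots,m\}$ and $T=m/\lambda$. We claim that for large $\lambda$ and $2\le T\le\lambda^{1/10}$,
\begin{equation}\label{gauss}
\Gamma(T-1/\lambda)-1\le\E V_I^0(q,\eps)\le\Gamma(T)+1.
\end{equation}
By \cite{KMT76}, the errors can be coupled with $z_j=\lambda^{1/2}[\mathbb B(j/\lambda)-\mathbb B\{(j-1)/\lambda\}]$ so that
\[
\Pr\Big(\max_{k\le m}\Big|\sum_{j\le k}(\eps_j-z_j)\Big|>C\log m+x\Big)\le C\exp(-cx),\qquad x>0.
\]
Summing $\Delta u\ge-q$ from either end shows that a feasible $u$ has $|\nabla u|\le mq$. Hence $\sum_j|\nabla u_j|\le T^2\lambda^{-1/2}$. By summation by parts, replacing $\eps$ by $z$ changes $\E V_I^0$ by $O(T^2\lambda^{-1/2}\log m)=o(1)$.

Say that a feasible $u$ \emph{matches} $U\in\mathcal U_T$ if $|\lambda^{1/2}u_j-U(t)|\le T/\lambda$ on the $j$th cell $[(j-1)/\lambda,j/\lambda]$, for each $j\in I$. Every $U\in\mathcal U_{T-1/\lambda}$ is matched by the feasible sequence $u_j=\lambda^{-1/2}U\{(j-1)/\lambda\}$. Conversely, given a feasible $u$, put
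\[
U(t)=\lambda^{1/2}\sum_ju_j\,\mathsf B(\lambda t-j+1/2),
\]
where $\mathsf B$ is the quadratic B-spline supported on $[-3/2,3/2]$. This function is $C^1$ and vanishes off $(0,T)$. On the $j$th cell it is a convex combination of $\lambda^{1/2}u_{j-1}$, $\lambda^{1/2}u_j$ and $\lambda^{1/2}u_{j+1}$, and $U''=\lambda^{5/2}\Delta u_j\ge-1$. So $U\in\mathcal U_T$ and $u$ matches $U$.

For a matching pair, replace $\lambda^{1/2}u_j$ by $U(j/\lambda)$ and sum by parts. This gives
\[
\Big|\ip zu+\int_0^TU'\mathbb B\,dt\Big|\le T\lambda^{-3/2}\sum_j|z_j|+T\int_0^T|\mathbb B(t)-\mathbb B(\lfloor\lambda t\rfloor/\lambda)|\,dt.
\]
The right side does not depend on the pair and has mean at most $2T^2\lambda^{-1/2}$. Moreover, $|\,\|u\|^2-\int U^2|\le3T^4/\lambda$. Both errors tend to zero, which proves \eqref{gauss}.

\medskip\noindent\textit{Analysis of $\Gamma$: }
The function $\Gamma$ is finite, nonnegative and nondecreasing. Concatenating functions shows that it is superadditive, so $\Gamma(T)/T\to\kappa$ by Fekete's lemma. Small positive and negative multiples of a smooth bump belong to $\mathcal U_1$, so $\Gamma(1)>0$ and $\kappa>0$.

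Given a large $T$, apply the preceding bounds with $n=\lceil T^{25}\rceil$, $q=n^{-2}$ and $m=\lfloor T\ell\rfloor$, so that $\lambda=\ell$. Let subscripts denote numbers of sites. By \eqref{sandwich}, \eqref{clamp} and \eqref{gauss},
\[
\Gamma(2T)\le\E V_{2m+3}+1\le2\E V_m+C\le2\E V_m^0+CT^{2/3}\le2\Gamma(T)+C'T^{2/3}.
\]
Iterating along $T,2T,4T,\dots$ shows that $\kappa<\infty$ and
\begin{equation}\label{Gamma}
\kappa T-CT^{2/3}\le\Gamma(T)\le\kappa T.
\end{equation}

\medskip
Finally, let $q$ be as in the lemma. Partition $\{1,\dots,n\}$ into intervals $I_k$ with $|I_k|\asymp n^{1/20}\ell$, and let $q_k^\pm$ be the extreme values of $q$ on $I_k$. Then $q_k^+/q_k^-=1+O(n^{-3/20})$. By \eqref{clamp}, \eqref{gauss} and \eqref{Gamma}, both $\E V^0_{I_k}(q_k^-,\eps)$ and $\E V_{I_k}(q_k^+,\eps)$ equal $\{1+O(n^{-1/60})\}\kappa\sum_{j\in I_k}q_j^{2/5}$. The lemma follows from \eqref{sandwich}.

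\subsection{Proof for Lemma \ref{lem:smooth}}
\noindent\textit{Translation: }
Let $W=[i-w,i+w]$. For $j\in W$ and $|t|\le\rho$, put
\[
\Phi_j(t)=f(x_j+t)-f(x_i+t)-f'(x_i+t)(x_j-x_i),\qquad g_j(t)=\Phi_j(t)-\Phi_j(0),
\]
and let $g_j(t)=0$ off $W$. All arguments lie where $f$ is a polynomial, and $(w/n)^2\lesssim\ell^{-1/2}$. Hence
\begin{equation}\label{gsize}
|g_j(t)|\lesssim\rho\ell^{-1/2},\qquad|g_j^{(r)}(t)|\lesssim\ell^{-1/2}\quad(r\ge1).
\end{equation}
For $t=k/n$ we have $q_j+\Delta g_j(t)=q_{j+k}$ on $W^\circ$, and $g_i(t)=0$. Since the errors are i.i.d., \eqref{shift} shows that $e^{W+k}_{i+k}(q,\eps)$ has the same law as $e^W_i(q,\eps+g(t))$. By \eqref{gsize}, $\|g(t)\|\le1$, so $\eps+g(t)$ is regular on $\Omega$. Two applications of Corollary \ref{cor:loc} now show that
\begin{equation}\label{translate}
\E e_{i+k}(q,\eps)-\E e_i(q,\eps+g(k/n))\quad\mbox{is negligible}.
\end{equation}
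If $f$ is quadratic, then $g=0$ and the constant $\beta=\E e_i$ proves the lemma. From now on assume (A3).

\medskip\noindent\textit{Moving the perturbation: }
Let $\pi$ be the density proportional to $\exp\{-1/(1-y^2)\}$ on $(-1,1)$, transported affinely into the interval in (A3). If $\xi$ has density $\pi$, then each $(\log\pi)^{(r)}(\xi)$ has all moments, and $\E(\log\pi)'(\xi)=0$. The error law is a mixture that gives $\pi$ a positive weight. We may therefore introduce a random set $\mathcal S$, containing each site independently with this probability, such that given $\mathcal S$ the errors are independent and those in $\mathcal S$ have density $\pi$. Let $\Omega_1$ be the event that every interval of at least $L$ sites meets $\mathcal S$. Its complement has negligible probability.

On $\Omega_1$, each $j\in W$ satisfies $j_0\le j<j_1$ for consecutive points $j_0,j_1$ of $\mathcal S$ with $j_1-j_0\le L+1$. Let $A$ be the linear map that sends the unit mass at $j$ to the masses $(j_1-j)/(j_1-j_0)$ at $j_0$ and $(j-j_0)/(j_1-j_0)$ at $j_1$. The image minus the unit mass is the second difference of a tent function that vanishes off $(j_0,j_1)$ and has height at most $L$. Thus $\gamma(t)=Ag(t)$ is supported in $\mathcal S\cap[i-2w,i+2w]$ and obeys the bounds \eqref{gsize}. Moreover, $\gamma(t)-g(t)=\Delta\eta$, where $\eta$ is supported in $[i-2w,i+2w]$ and $|\eta|\lesssim\ell^{-1/2}$.

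Work on $\Omega\cap\Omega_1$, where both $\eps+g(t)$ and $\eps+\gamma(t)$ are regular. Let $e'$ and $e''$ be the corresponding solutions, and put $u=e''-e'$. Projections onto convex sets are firmly nonexpansive, so
\[
\|u\|^2\le\ip{\Delta\eta}u=\ip\eta{\Delta u}
\lesssim\ell^{-1/2}\sum_{|j-i|\le2w}\{(\Delta e'_j+q_j)+(\Delta e''_j+q_j)\}\lesssim\ell^{-2}.
\]
In the last step the second differences telescope, and we used the slope bound in Corollary \ref{cor:loc}. That bound also gives $|\nabla u_j|\lesssim\ell^{-3/2}$ for $|j-i|\le w$. Comparing $|u_i|$ with the smallest of $|u_i|,\dots,|u_{i+r-1}|$ for $r=\lceil\ell^{1/3}\rceil$, we get
\begin{equation}\label{move}
|u_i|\lesssim\ell^{-1}r^{-1/2}+r\ell^{-3/2}\lesssim\ell^{-7/6}=n^{-14/15}.
\end{equation}

\medskip\noindent\textit{Differentiation: }
Let $F(z)$ be $e_i(q,z)$ truncated to $[-1,1]$. The truncation has no effect for regular $z$. Define
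\[
\beta(t)=\E\{1_{\Omega_1}F(\eps+\gamma(t))\}.
\]
The approximation claimed in the lemma follows from \eqref{translate} and \eqref{move}. To bound the derivatives, condition on $\mathcal S$ and on the errors outside $\mathcal S$. On $\Omega_1$, the conditional expectation is the integral of $F$ against $\prod_{j\in\mathcal S}\pi\{y_j-\gamma_j(t)\}$. This product is smooth and compactly supported in $y$, so we may differentiate under the integral. Its derivatives vanish where it vanishes. Elsewhere, its $m$th derivative in $t$ equals the product times a fixed polynomial in
\[
\Xi_r=\sum_{j\in\mathcal S}\frac{\partial^r}{\partial t^r}\log\pi\{y_j-\gamma_j(t)\},\qquad1\le r\le m.
\]
Under the product density, the variables $\xi_j=y_j-\gamma_j(t)$ are i.i.d.\ with density $\pi$. By the chain rule, $\Xi_r$ equals $-\sum_j\gamma_j^{(r)}(\log\pi)'(\xi_j)$ plus a fixed linear combination of the sums
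\[
\sum_j\gamma_j^{(r_1)}\cdots\gamma_j^{(r_k)}(\log\pi)^{(k)}(\xi_j),\qquad k\ge2,\quad r_1,\dots,r_k\ge1,\quad r_1+\dots+r_k=r.
\]
The first sum has independent centered terms, so its $L^p$ norm is at most $C_p\|\gamma^{(r)}\|$. By the Minkowski and Cauchy--Schwarz inequalities, each other sum has $L^p$ norm at most $C_p\|\gamma^{(r_1)}\|\cdots\|\gamma^{(r_k)}\|$. All these Euclidean norms are $\tilde O(1)$ by \eqref{gsize}. Since $|F|\le1$, H\"older's inequality gives $|\beta^{(m)}(t)|\lesssim1$.

\subsection{Proof for Lemma \ref{lem:var}}
Here $q=f''/n^2$ is constant. Lemma \ref{lem:J}, \eqref{perturb} and \eqref{weak} with $\psi=q$ give
\[
\E\|e\|^2=2\{J(q)-\ip q{\E D}\}=n^{1/5}\{v(x_0)+o(1)\}.
\]
By Corollary \ref{cor:loc}, the numbers $\E e_j^2$ with $w<j\le n-w$ agree up to negligible terms. It remains to show that the other sites contribute $\tilde O(1)$ to $\|e\|^2$ on $\Omega$. We treat the left end; the right end is the same.

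By Theorem \ref{thm:loc}(i), there is a knot $k\in(w,2w]$. Since $D_k=0$, we have $0\le D_{k+1}\le\Delta D_k=e_k-\eps_k\lesssim1$. Summation by parts and \eqref{kkt} give
\[
\sum_{j\le k}e_j(e_j-\eps_j)=-\sum_{j<k}q_jD_j+e_kD_{k+1}\le\tilde O(1).
\]
Consequently $\frac12\sum_{j\le k}e_j^2\le Q_{[1,k]}(e)+\tilde O(1)\le V_{[1,k]}+\tilde O(1)$. This is $\tilde O(1)$ by Lemma \ref{lem:block}.

\subsection{Proof for Theorem \ref{thm:bias}}\label{app:main}
Write $e_i[f]$ for the error at site $i$ when the regression function is $f$, using the same noise for all functions. Let $|x_i-x_0|\le1/n$.

We first change $f$ outside $\mathcal N$. Let $f_1$ be the $C^2$ function on $\R$ that equals $f$ on $\mathcal N$ and has constant second derivative on each side of $\mathcal N$. Apply Lemma \ref{lem:decay} with $g_j=(f_1-f)(x_j)$. This sequence is bounded. On the set $H$ of sites with $|j-i|\le\delta n/2$, we have $g=0$ and $q+t\Delta g\ge cn^{-2}$ for all $t$. If a gap contains $m$ sites of $H$ in its interior, Lemma \ref{lem:gap} gives $n^{-2}m^3\lesssim n^{1/2}$ on $\Omega$, so $m\lesssim n^{5/6}$. Therefore $G_r(t)\subset H$ for all $r\le n^{1/7}$. It follows that $e_i[f]-e_i[f_1]$ is negligible in every $L^p$.

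Next let $P$ be the Taylor polynomial of $f$ at $x_0$, of degree $2$ for part (i), degree $\lceil s\rceil-1$ for part (ii), and degree $4$ for part (iii). Choose a fixed interval around $x_0$ on which $P''\ge f''(x_0)/2$. Let $f_2$ be the $C^2$ function that equals $P$ there and has constant second derivative on each side. Then $f_2$ is locally polynomial, and it is quadratic when $P$ is. Set $s=2$ for part (i) and $s=4$ for part (iii). On $[0,1]$,
\[
|f_1(x)-f_2(x)|\le\omega(|x-x_0|)\,|x-x_0|^s,
\]
where $\omega$ is bounded and nondecreasing, and $\omega(0+)=0$ in parts (i) and (iii). Since $\ell/n=n^{-1/5}$, Theorem \ref{thm:loc}(ii) gives
\[
|e_i[f_1]-e_i[f_2]|\le Cn^{-s/5}Z_i^s\sum_{r\ge1}2^{-r}(r+1)^{2s}\,\omega\{C(r+1)^2Z_in^{-1/5}\}.
\]
The moments of $Z_i$ are bounded. Hence the right side is $O(n^{-s/5})$ in every $L^p$, and it is $o(n^{-s/5})$ in parts (i) and (iii).

Finally, write $x_0=\alpha x_i+(1-\alpha)x_{i+1}$ with $\alpha\in[0,1]$. Then
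\[
\hat f_n(x_0)-f(x_0)=\alpha e_i[f]+(1-\alpha)e_{i+1}[f]+O(n^{-2}).
\]
Replace $f$ by $f_2$ on the right, at the cost just computed. The moment bounds follow from Corollary \ref{cor:loc}. The three statements on the mean follow from \eqref{polybias}, which needs (A3) only when $P$ has degree above two. In part (iii), $f$ and $f_2$ have the same value of $b(x_0)$. The limit of the variance follows from Lemma \ref{lem:var}, since $\nabla e_i[f_2]$ is $\tilde O(\ell^{-3/2})$ in $L^2$. No bound depends on $a$, and in part (ii) the constants depend only on $s$, $M$, $\mathcal N$ and the error law.

\subsection{Proof for Theorem \ref{thm:clt}}
The variables $X_j=n^{2/5}\{\hat f^{(j)}(x_0)-f(x_0)\}$ are independent. By Theorem \ref{thm:bias}(i), uniformly in $j$, their means tend to zero, their variances tend to $v(x_0)>0$, and their fourth moments are bounded. Lyapunov's theorem gives the first claim. Chebyshev's inequality, applied to the averages of $X_j$ and $X_j^2$, gives the second. Under the conditions of Theorem \ref{thm:bias}(iii), $S^{-1/2}\sum_j\E X_j=\sqrt S\,n^{-2/5}\{b(x_0)+o(1)\}$, which gives the third.

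\section{Proofs for Lemmas in Appendix A}\label{app:lemmas}

\subsection{Proof for Lemma \ref{lem:gap}}
Let $m=j_1-j_0\ge2$, since otherwise there is nothing to prove. Put
\[
\Lambda_j=(j-j_0)(j-j_0+1)(j_1-j)(j_1-j+1)\qquad\mbox{for }j_0\le j\le j_1,
\]
and $\Lambda_j=0$ otherwise. The quartic also vanishes at $j_0-1$ and $j_1+1$. Hence $\phi=\Delta\Lambda$ is a convex quadratic on $[j_0,j_1]$, is positive at $j_0$ and $j_1$, and vanishes outside $[j_0,j_1]$. It follows that $\Delta\phi\ge0$ except possibly at $j_0$ and $j_1$, where $D=0$. Since $\Delta e=-q$ inside the gap,
\[
0\le\ip{\Delta\phi}D=\ip\phi{e-z}=-\ip\Lambda q-\ip\phi z.
\]
The total variation of $\phi$ is at most $Cm^2$, so summation by parts gives $|\ip\phi z|\le Cm^2\max_B|z(B)|$. The result follows from $\Lambda_j\ge m^2\min(j-j_0,j_1-j)^2/4$.

\subsection{Proof for Lemma \ref{lem:decay}}
By \eqref{shift}, the path $e(t)=e(q+t\Delta g,z)$ is continuous. Suppose that two values of $t$ give the same knot set $\mathcal T$. Convex combinations of the two pairs $(e,D)$ then satisfy \eqref{kkt} at the intermediate values, with the same knots. Thus $[0,1]$ splits into finitely many intervals on which $\mathcal T$ is fixed and $(e,D)$ is affine in $t$.

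Let $\Pi$ be the orthogonal projection onto the sequences that are affine between consecutive points of $\mathcal T$. On such an interval, the derivative $\dot e$ satisfies $\Delta(\dot e+g)=0$ off $\mathcal T$, so $\dot e+g$ is in the range of $\Pi$. Also $\dot e=\Delta\dot D$ with $\dot D=0$ on $\mathcal T$, so $\dot e$ is orthogonal to that range. Therefore $\dot e=\Pi g-g$.

Write $u=\Pi g=\sum_kc_kh_k$, where $h_k$ is the hat function at the $k$th knot. Consider a gap of length $m$ between the $k$th knot and a neighbor $k'$. Then $\ip{h_k}{h_{k'}}=(m^2-1)/(6m)$. The interior of this gap, with half of the term at the knot itself, contributes $(2m^2+1)/(6m)$ to $\|h_k\|^2$. Hence the off-diagonal entries in row $k$ of the Gram matrix sum to at most $\frac12\|h_k\|^2$. The whole row sums to $\ip{h_k}1\le\frac32\|h_k\|^2$. The normal equation $\ip u{h_k}=\ip g{h_k}$ now gives
\[
|c_k|\le\tfrac12\max_{k'=k\pm1}|c_{k'}|+\tfrac32\max_{\mathrm{supp}\,h_k}|g|.
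\]
The maximum of $|u|$ over $G_r$ is attained at a knot, so
\[
\max_{G_r}|u|\le\tfrac12\max_{G_{r+1}}|u|+\tfrac32\max_{G_{r+1}}|g|.
\]
Iteration yields $|u_i|\le3\sum_{r\ge1}2^{-r}\max_{G_r}|g|$. Adding $|g_i|$ and integrating over $t$ proves the lemma.

\subsection{Proof for Lemma \ref{lem:block}}
Cutting $I$ into pieces only removes constraints, so we may assume $|I|\le\ell$. Let $y\ge0$ be a sequence whose superlevel sets are intervals, and let $y^*$ be its decreasing rearrangement. By regularity and the Cauchy--Schwarz inequality,
\[
|\ip zy|\le2L\int_0^\infty\sqrt{\#\{j:y_j>t\}}\,dt=2L\sum_ky_k^*(\sqrt k-\sqrt{k-1})\le2L\sqrt{1+\log n}\,\|y\|.
\]
The negative part of a convex sequence is of this type, and so are the two pieces of its positive part on either side of a minimizer. Hence $|\ip zy|\lesssim\|y\|$ for every convex $y$. Put $p_j=C_0n^{-2}(j-\min I)^2/2$, so that $\|p\|\le C$. If $u$ is feasible, then $u+p$ and $p$ are convex, and therefore $\ip zu\lesssim\|u\|+1$. Subtracting $\|u\|^2/2$ and maximizing gives $V_I\lesssim1$.

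\end{document}
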